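# Smoothing equations with similarity weights: all solutions, an exact existence criterion, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all solutions of $X\overset d=C+\sum_jT_jX_j$ in $\mathbb R^d$ when the weights are similarities, which includes real and complex scalars. We remove all the additional hypotheses that Iksanov–Meiners and Meiners–Mentemeier need at index $\alpha=1$, and we assume nothing about $C$. A new family of skewed solutions appears. Under the usual $x\log x$ condition we give a necessary and sufficient moment condition for a solution to exist. Finally, we show that the classification is false if the one remaining integrability hypothesis is deleted.

## 1. Results

### 1.1 Setting

Let $G$ be the group of similarities $g=|g|\,o(g)$ of $\mathbb R^d$, where $|g|>0$ and $o(g)$ is orthogonal. Let $(C,T_1,\dots,T_N)$ be random, with $C\in\mathbb R^d$, $T_j\in G$ and $N<\infty$ a.s. A *solution* is a law satisfying
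$$X\overset d=C+\sum_{j\le N}T_jX_j,\tag{1}$$
where the $X_j$ are i.i.d. copies of $X$, independent of $(C,T)$.

Put $\xi_j=-\log|T_j|$, $m(s)=\mathbb E\sum_j|T_j|^s$ and $W_1=\sum_j|T_j|^\alpha$. Our standing assumption is (A2)–(A4) of [IM]:

**(A)** For some $\alpha>0$ we have $m(\alpha)=1<m(s)$ for all $s\in[0,\alpha)$, and at least one of the following holds:

- **(Aa)** $\mu:=\mathbb E\sum_j|T_j|^\alpha\xi_j\in(0,\infty)$ and $\mathbb E[W_1\log^+W_1]<\infty$;
- **(Ab)** $m(s)<\infty$ for some $s\in[0,\alpha)$.

Let $\mathbb T$ be the Galton–Watson tree with i.i.d. marks $(C(v),T(v))$ and generations $\mathbb T_n$. Put $L(\varnothing)=I$, $L(vj)=L(v)T_j(v)$, $S(v)=-\log|L(v)|$, and
$$A_n=\sum_{k<n}\sum_{v\in\mathbb T_k}L(v)C(v),\qquad Z_n=\sum_{v\in\mathbb T_n}L(v),\qquad W_n=\sum_{v\in\mathbb T_n}|L(v)|^\alpha .$$
Let $\mathcal F$ be the $\sigma$-field of the marked tree. An $\mathcal F$-measurable variable $R$ is called *endogenous*, and $[R]_v$ denotes the same function of the subtree rooted at $v$.

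We use three known consequences of (A). None requires a non-lattice assumption.

- **(K1)** $\max_{v\in\mathbb T_n}|L(v)|\to0$ a.s. [B, Theorem 3].
- **(K2)** There is a finite endogenous $W\ge0$ with $\mathbb P(W>0)>0$ and $W=\sum_j|T_j|^\alpha[W]_j$ a.s. For its Laplace transform $\varphi$, the function $(1-\varphi(\lambda))/\lambda$ is slowly varying at $0$ [ABM, Theorems 3.1 and 6.2]. Under (Aa) we take $W=\lim W_n$, which has mean one [L].
- **(K3)** Let $\Lambda_t$ be the set of $v$ with $S(v)>t$ and $S(u)\le t$ for all strict ancestors $u$ of $v$. The *ladder weights* $(L(v))_{v\in\Lambda_0}$ satisfy (A) with the same $\alpha$, and they inherit each of (Aa) and (Ab) [ABM, Lemma 9.1]. This embedding comes from [BK05].

### 1.2 The best previous results

Extending [AM13], Iksanov and Meiners [IM, Theorem 2.4] classified the solutions for real scalar weights. In addition to (A) they assume that:

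1. the weights are non-lattice;
2. $A_n$ converges in probability;
3. if $\alpha=1$, then $\mathbb E\sum_j|T_j|(\xi_j^+)^2<\infty$;
4. if $\alpha=1$ and both signs occur, then a spread-out condition holds and $\mathbb E[W_1(\log^+W_1)^3\log^+\log^+W_1]<\infty$.

Meiners and Mentemeier [MM] extended the classification to similarities, including lattice cases. They work under (Aa) only, and they keep hypothesis 2. At $\alpha=1$ they need spread-out conditions and higher logarithmic moments, and the group of rotations must be finite or contain $SO(d)$.

For existence, the standard sufficient conditions use moments of $C$ of order greater than $\alpha$; see [IM, Proposition 2.1]. For nonnegative data and solutions, existence is equivalent to $\lim A_n<\infty$ [AM12].

In a different direction, Alsmeyer and Mallein [AMa] treat nonnegative weights and solutions in the boundary case $\mu=0$, under logarithmic moment conditions in place of (Ab). That case is not covered here.

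### 1.3 New results

Let $U$ be the smallest closed subgroup of $G$ that a.s. contains all the weights. Put
$$E_0=\{x\in\mathbb R^d:\ ux=|u|^\alpha x\text{ for all }u\in U\}.$$
Thus $E_0=\{0\}$ unless $\alpha=1$. For $\gamma\in E_0$, let $\mathcal S_\gamma$ be the set of Lévy exponents $\Psi$ such that
$$\Psi(u^{\mathsf T}\theta)=|u|^\alpha\big(\Psi(\theta)+i\langle\theta,\gamma\rangle\log|u|\big)\qquad(u\in U,\ \theta\in\mathbb R^d).$$
The class $\mathcal S_0$ consists of the strictly $(U,\alpha)$-stable exponents of [MM]. Every $\mathcal S_\gamma$ is nonempty, because it contains $\psi(\langle\theta,\gamma\rangle)$. Here
$$\psi(t)=-\tfrac\pi2|t|+it\log|t|$$
is the $1$-stable exponent with Lévy density $x^{-2}\mathbf 1_{\{x<0\}}$.

If $\alpha>1$, let $\mathcal A$ be the space of $a\in\mathbb R^d$ for which $(Z_na)$ is a uniformly integrable martingale, and let $Z^a$ be its limit. If $\alpha\le1$, put $\mathcal A=\{0\}$ and $Z^0=0$.

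**Theorem 1 (all solutions).** *Assume (A), and let $C$ be arbitrary. Equation (1) has a solution if and only if, for some $\gamma\in E_0$, there is an endogenous $R$ with*
$$R=C+\sum_jT_j[R]_j+\gamma\sum_j|T_j|\log|T_j|\,[W]_j\quad\text{a.s.}\tag{2}$$
*This $\gamma$ is unique. For any fixed such $R$, the characteristic functions of the solutions are exactly*
$$\theta\mapsto\mathbb E\exp\big(i\langle\theta,R+Z^a\rangle+W\Psi(\theta)\big),\qquad(a,\Psi)\in\mathcal A\times\mathcal S_\gamma,\tag{3}$$
*and different pairs $(a,\Psi)$ give different laws. Moreover:*

- *If $A_n$ converges in probability, then $\gamma=0$ and one may take $R=\lim A_n$.*
- *If $\alpha<1$, a solution exists if and only if $A_n$ converges in probability.*
- *If $\alpha>1$, a solution exists if and only if $A_n+Z_na$ converges in probability for some $a\in\mathbb R^d$. The limit may be taken as $R$.*

Theorem 1 contains the classification theorems of [IM] and [MM]. In particular, their formulas at $\alpha=1$ hold without any of their extra conditions.

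**Theorem 2 (existence).** *Assume (A) with (Aa), and put $C_a=C+Z_1a-a$. Equation (1) has a solution if and only if:*

- *for $\alpha\le1$: $\ \mathbb E|C|^\alpha<\infty$;*
- *for $1<\alpha<2$: $\ \mathbb E|C_a|^\alpha<\infty$ and $\mathbb EC_a=0$ for some $a\in\mathbb R^d$;*
- *for $\alpha\ge2$: $\ C_a=0$ a.s. for some $a\in\mathbb R^d$.*

*If $\alpha=1$, then $\gamma=P_0\,\mathbb EC/\mu$, where $P_0$ is the orthogonal projection onto $E_0$.*

**Example.** Consider $X\overset d=VX_1+(1-V)X_2+1$ with $V$ uniform on $(0,1)$. Here $A_n=n$, so the earlier theorems do not apply. We have $\alpha=1$, $W=1$ and $\gamma=2$, and (2) is the Quicksort equation [R]. The solutions are therefore exactly the laws of $Q+Y$. Here $Q$ has the Quicksort limit law, and $Y$ is an independent $1$-stable variable with arbitrary location and Lévy density $c_\pm x^{-2}$ on $\{\pm x>0\}$, where $c_-=c_++2$.

**Theorem 3 (sharpness).** *There is an integer-valued $N\ge2$, with $\log N$ non-lattice and $\mathbb E(\log N)^{1-\delta}<\infty$ for every $\delta>0$, such that for every $\alpha\in(0,2)$ the equation*
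$$X\overset d=N^{-1/\alpha}(X_1+\dots+X_N)\tag{4}$$
*has a symmetric solution that is not $\alpha$-stable.*

In (4) we have $W_n\equiv1$, so formula (3) would give only strictly $\alpha$-stable laws. All of (A) with (Aa) holds, except that $\mu=\alpha^{-1}\mathbb E\log N$ is infinite. Hence "(Aa) or (Ab)" cannot be deleted, and the first moment in (Aa) cannot be replaced by any lower power moment.

**Method.** We follow the disintegration scheme of [C, ABM, AM13, IM, MM]. The main new arguments are Proposition 6(iii), which needs no rates of convergence in renewal theory, the centering in §5.3, and the construction in §6. Throughout, $K$ denotes a finite constant that may change from line to line.

## 2. Preliminaries

Write $\hat{\mathbb E}f(T)=\mathbb E\sum_j|T_j|^\alpha f(T_j)$. This defines the law of a single random similarity $T$, and we put $\xi=-\log|T|$. The measure
$$\rho(\cdot)=\mathbb E\sum_{v\in\mathbb T}|L(v)|^\alpha\mathbf 1\{S(v)\in\cdot\}$$
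is the renewal measure of the random walk with step $\xi$. Under (Aa), $\rho([x,x+1])$ is bounded and tends to $0$ as $x\to-\infty$.

Put
$$H(x)=\mathbb E\big[W\exp(-e^{-\alpha x}W)\big],\qquad w(v)=|L(v)|^\alpha H(S(v)).$$
The function $H$ is positive and nondecreasing. By (K2) and the monotone density theorem, as $x\to\infty$,
$$1-\varphi(e^{-\alpha x})\sim e^{-\alpha x}H(x),\qquad H(x+y)/H(x)\to1 .$$
Consequently, for every $\varepsilon>0$,
$$H(x+y)\le Ke^{\varepsilon y}H(x)\qquad(x,y\ge0).\tag{5}$$
Under (Aa) we have $H\uparrow1$, and (5) holds with $\varepsilon=0$.

**Lines.** A limit in $\Lambda$ is taken along any of three sequences:

- the generations $\mathbb T_n$;
- the sets $\Lambda_t$, $t\in\mathbb N$;
- the frontiers of breadth-first search, in which one vertex at a time is replaced by its children.

By (K1), only finitely many vertices have $S(v)\le t$. So $\Lambda$ is finite, and so is the set $\Lambda^-$ of vertices that neither lie in $\Lambda$ nor descend from it. Let $\mathcal F_\Lambda$ be generated by $\Lambda^-$ and its marks, and put $A_\Lambda=\sum_{v\in\Lambda^-}L(v)C(v)$.

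Given $\mathcal F_\Lambda$, the subtrees rooted in $\Lambda$ are independent copies of the tree. Along each sequence, $\mathcal F_\Lambda\uparrow\mathcal F$ and $\min_\Lambda S\to\infty$. Since $\prod_{v\in\Lambda}\varphi(|L(v)|^\alpha)=\mathbb E[e^{-W}\mid\mathcal F_\Lambda]\to e^{-W}$, we get
$$\sum_{v\in\Lambda}w(v)\to W\quad\text{a.s.}\tag{6}$$

Marks may carry additional information without affecting any argument below. We can therefore *pass to the ladder tree*, whose weights are those of (K3) and whose root mark is the whole block $\Lambda_0^-$. This leaves $W$, $H$, $\mathcal F$ and the $\Lambda_t$ unchanged, and it makes all $\xi_j$ positive. In the ladder tree we fix $\varepsilon$ in (5) as follows. Under (Aa), take $\varepsilon=0$. Under (Ab), take $\varepsilon>0$ with $\hat{\mathbb E}e^{2\varepsilon\xi}<\infty$. In both cases
$$\hat{\mathbb E}[(1+\xi)e^{\varepsilon\xi}]<\infty.\tag{7}$$

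Statements like the next lemma are obtained in [ABM] from ratio limit theorems for general branching processes. We give a direct proof.

**Lemma 4.**

*(a) There are $c,\delta>0$ such that, for all large integers $t$,*
$$\mathbb P\big(\#\{v\in\Lambda_t:S(v)\le t+c\}\ge\delta e^{\alpha t}/H(t)\big)\ge\delta.$$

*(b) $H(t)\sum_{v\in\Lambda_t}|L(v)|^\alpha\to W$ in probability.*

*(c) Under (Ab), $\sum_{v\in\Lambda_t}w(v)(S(v)-t)$ is bounded in probability.*

*Proof.* Pass to the ladder tree. Let $M(v)=|L(v)|^\alpha[W]_v$, so that $M(v)=\sum_jM(vj)$. For $f\ge0$ and $x\ge 0$ put
$$Q_xf=\mathbb E\sum_j|T_j|^\alpha f(\xi_j)\frac{H(x+\xi_j)}{H(x)}\prod_{i\ne j}\varphi(e^{-\alpha x}|T_i|^\alpha).$$
Let $B$ be an interval of length one. Conditioning on the marks outside the subtree of $v$ gives
$$\mathbb E\Big[e^{-W}\sum_{S(v)\in B}\sum_jM(vj)f(\xi_j(v))\Big]=\mathbb E\Big[e^{-W}\sum_{S(v)\in B}M(v)\,Q_{S(v)}f\Big].\tag{8}$$

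First take $f(y)=1\wedge y$. Along any line of descent, the truncated steps that start in $B$ sum to at most $2$. So the double sum on the left is at most $2W$. On the other hand,
$$Q_xf\ge\mathbb E\Big[\sum_j|T_j|^\alpha(1\wedge\xi_j)\prod_i\varphi(|T_i|^\alpha)\Big]>0\qquad(x\ge0).$$
Hence $\mathbb E[e^{-W}\sum_{S(v)\in B}M(v)]\le K$, uniformly in $B$.

Now let $f\ge0$ be nondecreasing. Each $v\in\Lambda_t$ has its parent in $(t-k-1,t-k]$ for some integer $k\ge0$. Its last step then exceeds $k$ and is at least $S(v)-t$. Also, $\mathbb E[e^{-W}M(v)\mid\mathcal F_{\Lambda_t}]\ge w(v)\,\mathbb E[e^{-W}\mid\mathcal F_{\Lambda_t}]$. Apply (8) to $f\mathbf 1_{(k,\infty)}$, bound $Q_x$ using (5), and sum over $k$. This gives
$$\mathbb E\Big[e^{-W}\sum_{v\in\Lambda_t}w(v)f(S(v)-t)\Big]\le K\,\hat{\mathbb E}[(1+\xi)e^{\varepsilon\xi}f(\xi)].$$

Taking $f(y)=y$ proves (c). Taking $f=\mathbf 1_{(c,\infty)}$ shows that the terms of $\sum_{\Lambda_t}w(v)$ with $S(v)>t+c$ contribute an amount that tends to $0$ in probability as $c\to\infty$, uniformly in $t$. For the other terms, $H(S(v))/H(t)\to1$ uniformly, and $w(v)\le Ke^{-\alpha t}H(t)$. Now (a) and (b) follow from (6) and $\mathbb P(W>0)>0$. ∎

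For a random vector $X$, define the truncated mean
$$\tau(x)=\mathbb E\big[X\min(1,e^x/|X|)\big].$$
Lévy triplets refer to the truncation function $y\mapsto y/(1\vee|y|)$.

**Lemma 5.** *Let $X$ be a solution. There is an a.s. unique endogenous random probability measure $\Pi$ whose mean is the law of $X$ and which satisfies*
$$\Pi=\delta_C*T_1[\Pi]_1*\dots*T_N[\Pi]_N.\tag{9}$$
*It is a.s. infinitely divisible. If $(b,\Sigma,\nu)$ is its triplet, then a.s.*
$$A_\Lambda+\sum_{v\in\Lambda}L(v)\tau(S(v))\to b,\tag{10}$$
*and $\nu(|y|>r)\le KWr^{-\alpha}$ for all $r>0$. Moreover,*
$$\mathbb P(|X|>e^x)=O(e^{-\alpha x}H(x))\qquad(x\to\infty).\tag{11}$$
*If $\nu=0$ a.s., then $O$ can be replaced by $o$. If $d=1$, the weights are positive and $\nu((0,\infty))=0$ a.s., then the $o$-bound holds for $\mathbb P(X>e^x)$.*

*Proof.* By Kolmogorov's extension theorem [AB, Lemma 6], there are variables $X_v$ with $X_v=C(v)+\sum_jT_j(v)X_{vj}$ such that, given $\mathcal F_\Lambda$, the $X_v$, $v\in\Lambda$, are i.i.d. copies of $X$.

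Let $\Pi_\Lambda$ be the conditional law of $X_\varnothing=A_\Lambda+\sum_\Lambda L(v)X_v$ given $\mathcal F_\Lambda$, and let $\Pi$ be its conditional law given $\mathcal F$. By martingale convergence, $\Pi_\Lambda\to\Pi$ weakly a.s. Taking this limit along generations gives (9). Any other $\Pi'$ as in the statement satisfies $\mathbb E[\Pi'\mid\mathcal F_\Lambda]=\Pi_\Lambda$, so $\Pi'=\Pi$.

For a fixed tree, the $L(v)X_v$ form a null array. The shift $A_\Lambda$ can be included by splitting it into small constants. The convergence theorem for null arrays [K, Chapter 15, in particular Theorem 15.28] gives infinite divisibility and (10). It also shows that the sum over $v\in\Lambda$ of the conditional laws of $L(v)X_v$ converges to $\nu$ vaguely on $(\mathbb R^d\cup\{\infty\})\setminus\{0\}$.

Write $p(x)=\mathbb P(|X|\ge e^x)$. Then $\limsup_t\sum_{\Lambda_t}p(S(v))\le\nu(|y|\ge1)<\infty$. By Lemma 4(a), with probability at least $\delta$ this sum is at least the deterministic number $\delta e^{\alpha t}p(t+c)/H(t)$. That number is therefore bounded, and it tends to zero if $\nu=0$. This proves (11) and its $o$-version. The one-sided version is identical.

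Finally, (11) and (6) give
$$\nu(|y|>r)\le\liminf_\Lambda\sum_{v\in\Lambda}p(S(v)+\log r)\le KWr^{-\alpha}.\qquad∎$$

Conversely, the mean of any endogenous $\Pi$ satisfying (9) is a solution.

## 3. Endogenous solutions

**Proposition 6.** *Let $R$ be endogenous with $R=C+\sum_jT_j[R]_j$ a.s.*

*(i) If $\alpha<1$, then $A_\Lambda\to R$ a.s.*

*(ii) If $\alpha>1$, then $a=\mathbb ER$ exists, and $A_\Lambda+\sum_\Lambda L(v)a=\mathbb E[R\mid\mathcal F_\Lambda]\to R$ a.s. and in $L^1$.*

*(iii) If $\alpha=1$ and $C=0$, then $R=Wa$ for some $a\in E_0$.*

*Proof.* Lemma 5 applies with $\Pi=\delta_R$. Thus $b=R$, $\nu=0$, and $\mathbb P(|R|>e^x)=o(e^{-\alpha x}H(x))$.

If $\alpha<1$, integrating this bound gives $\tau(x)=o(e^{(1-\alpha)x}H(x))$. So (i) follows from (10) and (6). If $\alpha>1$, the bound and (5) give $\mathbb E|R|<\infty$, and (ii) follows.

For (iii), it suffices to show that $R=Wa$ for some $a\in\mathbb R^d$. Indeed, the equation for $R$ then gives
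$$\sum_j|T_j|[W]_j\big(|a|^2-\langle o(T_j)a,a\rangle\big)=0.$$
All terms are nonnegative, and the $[W]_j$ are independent of the weights. So $o(T_j)a=a$ a.s., which means $a\in E_0$.

Pass to the ladder tree and put $P=\mathbb E\sum_jT_j=\hat{\mathbb E}\,o(T)$. By strict convexity of the norm, $\ker(I-P)$ consists of the vectors fixed a.s. by $o(T)$. This space and its orthogonal complement are invariant under the weights. Projecting $R$ onto them leaves two cases: either $I-P$ is invertible, or $d=1$ and the weights are positive.

Let $\chi$ be the characteristic function of $R$. Put $B(x)=\mathbb E[|R|\wedge e^x]$, so that $B'(x)=e^x\mathbb P(|R|>e^x)=o(H(x))$. Integrating the tail bound also gives $\mathbb E[1\wedge e^{-2x}|R|^2]=o(e^{-x}H(x))$. Hence there is a function $\eta(x)\downarrow0$ such that, for $x,y\ge0$ and $|\theta|=e^{-x}$,
$$|\tau(x+y)-\tau(x)|\le\eta(x)\,y\,H(x+y),\qquad
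|1-\chi(\theta)+i\langle\theta,\tau(x)\rangle|\le\eta(x)e^{-x}H(x).\tag{12}$$

**Case 1: $I-P$ is invertible.** We use the telescoping identity, as in [BK97]:
$$1-\chi(\theta)=\mathbb E\sum_j\big(1-\chi(T_j^{\mathsf T}\theta)\big)\prod_{k<j}\chi(T_k^{\mathsf T}\theta).$$
Take $\theta=e^{-x}z$ with $|z|=1$. By (12),
$$e^x\big(1-\chi(T_j^{\mathsf T}\theta)\big)=-i\langle z,T_j\tau(x)\rangle+O\big(\eta(x)|T_j|(1+\xi_j)H(x+\xi_j)\big).$$
By (5) and (7), the expected sum of the error terms is $o(H(x))$. By dominated convergence, $\mathbb E\sum_j|T_j|\,|1-\prod_{k<j}\chi(T_k^{\mathsf T}\theta)|\to0$. Letting $z$ run through a basis, we obtain
$$(I-P)\tau(x)=o(|\tau(x)|)+o(H(x)).$$
Thus $\tau=o(H)$, and (10) and (6) give $R=0$.

**Case 2: positive weights and (Ab).** By (10), (12) and Lemma 4(c),
$$\frac{\tau(t)}{H(t)}\cdot H(t)\sum_{v\in\Lambda_t}L(v)\to R\quad\text{in probability}.$$
By Lemma 4(b), the second factor tends to $W$, which is positive with positive probability. So the deterministic first factor has a finite limit $a$, and $R=Wa$.

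**Case 3: positive weights and (Aa).** It suffices to prove $\mathbb E|R|<\infty$, since then $\tau(x)\to\mathbb ER$, and (10) and (6) give $R=W\,\mathbb ER$.

Put $V(x)=e^x(1-|\chi(e^{-x})|^2)$ and $V^*(x)=\sup_{y\ge x}V(y)$. Since $H\le1$, (12) gives $V^*(x)\to0$.

Let $R'$ be an independent copy of $R$. The usual truncation inequality for characteristic functions gives
$$\mathbb P(|R-R'|>2e^x)\le2e^x\int_0^{e^{-x}}(1-|\chi(s)|^2)\,ds\le e^{-x}V^*(x).$$
For large $x$ we have $\mathbb P(|R'|\le e^x)\ge\frac12$, and therefore
$$B'(x+\log3)\le6V^*(x),\qquad B(x+y)\le3B(x)+6yV^*(x)\quad(y\ge0).\tag{13}$$

Next we bound $V$ in terms of $B$. Let $Q=\prod_j\chi(T_je^{-x})$, so that $\mathbb EQ=\chi(e^{-x})$. We have
$$1-|\mathbb EQ|^2\le\mathbb E(1-|Q|^2)+\mathbb E|1-Q|^2,\qquad |1-\chi(e^{-y})|\le2e^{-y}B(y).$$
With $\omega(z)=1\wedge z^2$, these give
$$V(x)\le\hat{\mathbb E}V(x+\xi)+s(x),\qquad s(x):=4e^x\,\mathbb E\,\omega\Big(e^{-x}\sum_jT_jB(x+\xi_j)\Big).$$
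Iterate this, and use $V(\infty)=0$ and the bound on $\rho$. We get
$$V^*(x)\le K\sum_{k\ge0}\ \sup_{[x+k,\,x+k+1]}s.$$

Put $\widetilde W=\sum_jT_j\xi_j$, which is integrable. For $y\in[x+k,x+k+1]$, (13) gives
$$\sum_jT_jB(y+\xi_j)\le3B(x)W_1+6V^*(x)\big(\widetilde W+(k+1)W_1\big).$$
We also have, for $z\ge0$,
$$\sum_{k\ge0}e^k\omega(e^{-k}z)\le Kz(1\wedge z),\qquad
\sum_{k\ge0}e^k\omega\big((k+1)e^{-k}z\big)\le Kz(1\wedge z)(1+\log^+z).$$
For $z\le1$ these follow from $\omega(y)\le y^2$. For $z>1$, split the sums at $e^k=z$ and at $e^k=z(1+\log z)$ respectively.

For large $x$ we have $V^*(x)\le1$ and $B(x)\le e^{x/2}$. Combining the last three displays yields
$$V^*(x)\le KB(x)q(x)+KV^*(x)\,\mathbb E\Big[\widetilde W(1\wedge e^{-x}\widetilde W)+W_1(1+\log^+W_1)(1\wedge e^{-x}W_1)\Big],$$
where $q(x)=\mathbb E[W_1(1\wedge e^{-x/2}W_1)]$.

The last expectation tends to zero by (Aa). So $V^*(x)\le KB(x)q(x)$ for large $x$, and (13) gives $(\log B)'(x+\log3)\le Kq(x)$. Finally,
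$$\int_0^\infty q(x)\,dx\le2\,\mathbb E[W_1(1+\log^+W_1)]<\infty.$$
Thus $B$ is bounded, that is, $\mathbb E|R|<\infty$. ∎

## 4. Proof of Theorem 1

### 4.1 A Choquet–Deny lemma on the tree

In [MM], invariance under $U$ comes from a Choquet–Deny theorem, in a setting where $\mathbb EW<\infty$. We adapt the classical maximum-principle proof of that theorem so that $\mathbb EW=\infty$ is allowed.

Equip $G$ with the bi-invariant metric $\operatorname{dist}(g,g')=\big|\log|g|-\log|g'|\big|+\|o(g)-o(g')\|$.

**Lemma 7.** *Let $F:G\to\mathbb R$ be an endogenous random function such that a.s., for all $g,g'$,*
$$F(g)=\sum_j|T_j|^\alpha[F]_j(gT_j),\qquad|F(g)|\le K_0W,\qquad|F(g)-F(g')|\le K_0W\operatorname{dist}(g,g').$$
*Then there is a constant $c$ such that a.s. $F(u)=cW$ for all $u\in U$.*

*Proof.* Fix $u\in U$. Put $\Delta(g)=F(ug)-F(g)$ and
$$k_x(g)=\mathbb E[\Delta(g)\exp(-e^{-\alpha x}W)]/H(x).$$
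These functions are uniformly bounded and uniformly Lipschitz. Since
$$|H(x+y)k_{x+y}-H(x)k_x|\le2K_0|H(x+y)-H(x)|,$$
we have $\|k_{x+y}-k_x\|_\infty\to0$ as $x\to\infty$, for each $y$.

The recursion for $\Delta$ gives
$$k_x(g)=\mathbb E\sum_j|T_j|^\alpha r_j(x)\,k_{x+\xi_j}(gT_j),\qquad r_j(x)=\frac{H(x+\xi_j)}{H(x)}\prod_{i\ne j}\varphi(e^{-\alpha x}|T_i|^\alpha).$$
Here $r_j(x)\to1$, and the recursion for $W$ gives $\mathbb E\sum_j|T_j|^\alpha r_j(x)=1$. By Scheffé's lemma and dominated convergence,
$$\sup_g|k_x(g)-\hat{\mathbb E}k_x(gT)|\to0.$$

Let $M=\limsup_{x\to\infty}\sup_Uk_x$. We claim that $M\le0$. Choose $x_n\to\infty$ and $g_n\in U$ with $k_{x_n}(g_n)\to M$. Along a subsequence, $k_{x_n}(g_n\,\cdot)$ converges locally uniformly to a Lipschitz function $k$, and $g_n^{-1}ug_n\to u'\in U$.

Then $k(g)=\hat{\mathbb E}k(gT)$, $k\le M$ on $U$, and $k(I)=M$. So $k=M$ on the semigroup $\Gamma$ generated by the support of $T$. Also, $\sum_{i=0}^{q-1}\Delta(u^ig)=F(u^qg)-F(g)$, which gives
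$$\sum_{i=0}^{q-1}k(\lambda u'^{\,i})\le2K_0\qquad(\lambda>0,\ q\ge1).\tag{14}$$

For every $\delta>0$ there is a scalar $\lambda_0$ such that $\lambda_0I$ and $\lambda_0u'$ are both within $\delta$ of $\Gamma$. To see this, approximate $u'$ by a word $h_1^{e_1}\cdots h_p^{e_p}$ with $h_i\in\Gamma$ and $e_i=\pm1$. By compactness of $O(d)^p$, choose $n\ge2$ with every $o(h_i)^n$ close to $I$, and put $\lambda_0=\prod_i|h_i|^n$. Then $\prod_ih_i^n$ and $\prod_ih_i^{n+e_i}$ are the required elements of $\Gamma$.

It follows that $\lambda_0^qu'^{\,i}$ is within $q\delta$ of $\Gamma$ for $0\le i<q$. Taking $\lambda=\lambda_0^q$ in (14) and letting $\delta\to0$ gives $qM\le2K_0$ for every $q$. This proves the claim.

By martingale convergence and (6),
$$\Delta(I)e^{-W}=\lim_n\sum_{v\in\mathbb T_n}w(v)\,k_{S(v)}(L(v))\prod_{v'\in\mathbb T_n\setminus\{v\}}\varphi(|L(v')|^\alpha)\le0.$$
The same applies to $-F$, so $F(u)=F(I)$ a.s. By continuity this holds for all $u\in U$ simultaneously. Hence $F(I)=\sum_j|T_j|^\alpha[F(I)]_j$. Proposition 6(iii), applied to the weights $|T_j|^\alpha$, gives $F(I)=cW$. ∎

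### 4.2 The Lévy measure and the Gaussian part

Let $X$ be a solution, with $\Pi$ and $(b,\Sigma,\nu)$ as in Lemma 5. By (9),
$$\nu=\sum_jT_j[\nu]_j,\qquad\Sigma=\sum_jT_j[\Sigma]_jT_j^{\mathsf T}.$$

For $f\in C_c^1(\mathbb R^d\setminus\{0\})$, put $F(g)=|g|^{-\alpha}\int f(gy)\,\nu(dy)$. The bound $\nu(|y|>r)\le KWr^{-\alpha}$ shows that $F$ satisfies the hypotheses of Lemma 7. Using a countable determining family of such $f$, we get $\nu=W\nu_0$. Here $\nu_0$ is a deterministic Lévy measure with $u\nu_0=|u|^\alpha\nu_0$ for all $u\in U$.

The trace of $\Sigma$ is an endogenous solution of the homogeneous equation with weights $|T_j|^2$, whose index is $\alpha/2$. We apply Proposition 6 to it.

- If $\alpha<2$, the trace vanishes by (i).
- If $\alpha>2$, it is integrable by (ii), and it vanishes because $m(2)>1$.
- If $\alpha=2$, it is a multiple of $W$ by (iii). Then Lemma 7 applies to $F(g)=\langle z,o(g)\Sigma\,o(g)^{\mathsf T}z\rangle$ for each $z\in\mathbb R^d$.

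In all cases $\Sigma=W\Sigma_0$, with $\Sigma_0$ deterministic and $u\Sigma_0u^{\mathsf T}=|u|^\alpha\Sigma_0$ on $U$.

Therefore $\Pi$ has characteristic function $\exp(i\langle\theta,b\rangle+W\Psi(\theta))$, where $\Psi$ is a deterministic Lévy exponent and
$$\Psi(u^{\mathsf T}\theta)=|u|^\alpha\big(\Psi(\theta)+i\langle\theta,\beta(u)\rangle\big)$$
for a continuous map $\beta:U\to\mathbb R^d$.

### 4.3 Normalizing the drift

Put $\pi(u)=|u|^{-\alpha}u$. Then $\beta(uu')=\beta(u)+\pi(u)\beta(u')$. Adding $i\langle\theta,a\rangle$ to $\Psi$ and subtracting $Wa$ from $b$ replaces $\beta(u)$ by $\beta(u)+(\pi(u)-I)a$. We use this freedom twice.

First let $a$ be the Haar average of $\beta$ over the compact normal subgroup $U_1=U\cap O(d)$. This makes $\beta=0$ on $U_1$. Then $\beta(u)$ depends only on $|u|$, and it lies in the $U$-invariant space $E_1\supseteq E_0$ of vectors fixed by $U_1$. In particular $\beta(uu')=\beta(u'u)$, that is,
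$$(I-\pi(u'))\beta(u)=(I-\pi(u))\beta(u').\tag{15}$$

If $\alpha=1$, choose $u_1,\dots,u_p\in U$ such that the orthogonal maps $\pi(u_i)$ have common fixed space $E_0$. If $\alpha\ne1$, take $p=1$ and $|u_1|\ne1$. Let $\bar\pi$ and $\bar\beta$ be the averages of $\pi(u_i)$ and $\beta(u_i)$. Then $\ker(I-\bar\pi)=E_0$, and $I-\bar\pi$ is a bijection of $E_1\cap E_0^\perp$.

A second change of drift, by a vector in $E_1\cap E_0^\perp$, therefore makes $\bar\beta\in E_0$ while keeping $\beta=0$ on $U_1$. Averaging (15) over $u'=u_i$ gives $(I-\bar\pi)\beta(u)=0$, so $\beta$ takes values in $E_0$. Thus $\beta$ is additive, continuous, and depends only on $|u|$. Hence $\beta(u)=\gamma\log|u|$ with $\gamma\in E_0$.

We have shown that $\Pi$ has characteristic function
$$\exp\big(i\langle\theta,R'\rangle+W\Psi(\theta)\big),\qquad R'\text{ endogenous},\quad\Psi\in\mathcal S_\gamma.\tag{16}$$
For a random law of the form (16), substitution shows that (9) is equivalent to (2) for $R'$. Since $\mathcal S_\gamma\neq\emptyset$, this proves the first assertion of Theorem 1.

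### 4.4 Uniqueness of $\gamma$

Only $\alpha=1$ needs proof. Suppose (2) holds for both $(R,\gamma)$ and $(R',\gamma')$, with $\gamma\ne\gamma'$. Then $D=\langle R-R',\gamma-\gamma'\rangle/|\gamma-\gamma'|^2$ satisfies
$$D=\sum_j|T_j|[D]_j+\sum_j|T_j|\log|T_j|\,[W]_j .$$
So $\exp(itD+W\psi(t))$ defines a random law satisfying (9), with weights $|T_j|$ and $C=0$. Let $X$ and $X'$ be conditionally independent samples from it.

Its Lévy measure vanishes on $(0,\infty)$, so Lemma 5 gives $\mathbb P(X>e^x)=o(e^{-x}H(x))$. On the other hand, $X-X'$ is distributed as $\pi W$ times an independent standard Cauchy variable. Hence, for some $c>0$,
$$2\,\mathbb P(|X|>e^x)\ge\mathbb P(|X-X'|>2e^x)\ge c\,\mathbb E[1\wedge e^{-x}W]\ge c\,(1-\varphi(e^{-x})).$$
It follows that, for some $c'>0$ and all large $x$,
$$\tau'(x)=e^x\big(\mathbb P(X>e^x)-\mathbb P(X<-e^x)\big)\le-c'H(x).$$
Since $H(x+y)/H(x)\to1$, we get $\tau(x)/H(x)\to-\infty$. By (6), the left side of (10) then tends to $-\infty$ on $\{W>0\}$. This is a contradiction.

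### 4.5 Conclusion

Fix $R$ satisfying (2). For $R'$ as in (16), the difference $R'-R$ is an endogenous solution of the homogeneous equation. By Proposition 6:

- if $\alpha<1$, it is $0$;
- if $\alpha>1$, it is $Z^a$ with $a\in\mathcal A$;
- if $\alpha=1$, it is $Wa$ with $a\in E_0$, which can be absorbed into $\Psi\in\mathcal S_\gamma$.

So every solution has the form (3). Conversely, $Z^a=\sum_jT_j[Z^a]_j$, so $R+Z^a$ satisfies (2), and every law in (3) is a solution.

Suppose $(a,\Psi)$ and $(a',\Psi')$ give the same law. Uniqueness of $\Pi$ gives $i\langle\theta,Z^{a-a'}\rangle=W(\Psi'-\Psi)(\theta)$. Thus $\Psi'-\Psi=i\langle\cdot,z\rangle$ with $z\in E_0$, and $Z^{a-a'}=Wz$. One of $E_0$ and $\mathcal A$ is trivial, and $\mathbb EZ^{a-a'}=a-a'$. Hence $z=0$ and $a=a'$.

Finally, since $N<\infty$, any limit in probability of $A_n+Z_na$ satisfies (2) with $\gamma=0$. Together with Proposition 6(i) and (ii), this proves the remaining assertions. ∎

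## 5. Proof of Theorem 2

Assume (Aa) throughout this section.

### 5.1 A truncation for $\alpha=1$

Suppose $\alpha=1$ and $\mathbb E|C|<\infty$. Put $\Theta=|C|+\sum_j|T_j|(1+|\xi_j|)$. Let $J$ be the least nonnegative integer such that $\Theta+xW_1\le e^x$ for all real $x\ge J$. Then $e^J\le K(1+\Theta+W_1\log^+W_1)$, so $\mathbb Ee^J<\infty$.

For $x\ge J$ we have $\Theta+xW_1\le e^J(1+x-J)$. Write $\Theta(v)$, $W_1(v)$ and $J(v)$ for these functions of the mark at $v$. The bound on $\rho$ gives
$$\mathbb E\sum_v\mathbf 1_{\{0\le S(v)<J(v)\}}+\mathbb E\sum_v|L(v)|^2\big(\Theta(v)+S(v)W_1(v)\big)^2\mathbf 1_{\{S(v)\ge J(v)\}}\le K\,\mathbb Ee^J<\infty.\tag{17}$$
In particular, a.s. only finitely many vertices have $S(v)<J(v)$.

### 5.2 Necessity

Let $\kappa$ be bounded and nondecreasing with $\kappa(0+)=0$. We first show that
$$\sum_v\kappa(|L(v)|)<\infty\text{ a.s.}\quad\Longrightarrow\quad\sum_{k\ge0}e^{\alpha k}\kappa(e^{-k})<\infty.\tag{18}$$
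The first sum is at least $\sum_{k\ge0}d_k\,\#\{v:S(v)\le k\}$, where $d_k=\kappa(e^{-k})-\kappa(e^{-k-1})$. Take its expectation on an event of probability at least $1-\delta/2$ on which it is bounded. Lemma 4(a) gives $\sum_kd_ke^{\alpha k}<\infty$, which implies (18).

Now suppose a solution exists, and use the breadth-first lines.

**If $\alpha<1$,** then Theorem 1 and Proposition 6(i) give $L(v)C(v)\to0$ along the search.

**If $\alpha=1$,** then the increments in (10) tend to zero:
$$L(v)\Big(C(v)+\sum_jT_j(v)\tau(S(vj))-\tau(S(v))\Big)\to0.$$
By (11), $|\tau(x)|\le K(1+|x|)$. Applying (17) with $C$ replaced by $0$ shows that the terms containing $\tau$ tend to zero. So again $L(v)C(v)\to0$.

**If $\alpha>1$,** let $a=\mathbb ER$. By Proposition 6(ii), $\mathbb EC_a=0$, and $a+\sum_{\Lambda^-}L(v)C_a(v)$ is an $L^1$-bounded martingale. Such a martingale has a.s. square-summable increments [Au]. Hence $\sum_v|L(v)C_a(v)|^2<\infty$ a.s.

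Put $a=0$ when $\alpha\le1$. For $\alpha<2$, the conditional Borel–Cantelli lemma shows that $\kappa(s)=\mathbb P(s|C_a|>1)$ satisfies the hypothesis of (18). The conclusion of (18) is then $\mathbb E|C_a|^\alpha<\infty$.

For $\alpha\ge2$, the version of that lemma for bounded nonnegative variables applies with $\kappa(s)=\mathbb E[1\wedge s^2|C_a|^2]$. Since $\kappa(e^{-k})\ge e^{-2k}\kappa(1)$, (18) forces $C_a=0$ a.s.

### 5.3 Sufficiency

If $\alpha\ge2$, the constant $a$ is a solution. For $\alpha\in(0,2)\setminus\{1\}$, the bound on $\rho$ gives
$$\mathbb E\sum_v\min(1,|L(v)C(v)|)\le K\,\mathbb E|C|^\alpha\qquad(\alpha<1),$$
$$\mathbb E\sum_v\min\big(|L(v)C_a(v)|,|L(v)C_a(v)|^2\big)\le K\,\mathbb E|C_a|^\alpha\qquad(1<\alpha<2).$$
In the first case $A_n$ converges absolutely. In the second, split each martingale difference $L(v)C_a(v)$ at size $1$ and recenter both parts. This shows that $A_n+Z_na$ converges in $L^1$. In both cases Theorem 1 applies.

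Now let $\alpha=1$, $\mathbb E|C|<\infty$ and $\gamma=P_0\mathbb EC/\mu$. We construct a solution of (2) as the limit of $A_n+\sum_{\mathbb T_n}L(v)h(S(v))$ for a suitable deterministic function $h$. For Lipschitz $h:\mathbb R\to\mathbb R^d$, put $\|h\|=|h(0)|+\operatorname{Lip}(h)$.

**Step 1: a linear equation.** Let $s:\mathbb R\to\mathbb R^d$ have finite total variation $\operatorname{TV}(s)$ and limit $\mathbb EC$ at $+\infty$. Put $\bar s(x)=\int_x^{x+1}s$. We construct a Lipschitz function $f=\mathcal Rs$ with
$$f(x)-\mathbb E\sum_jT_jf(x+\xi_j)=\bar s(x),\qquad\lim_{x\to\infty}f'(x)=-\gamma.\tag{19}$$

The matrix-valued measure $\boldsymbol\rho=\mathbb E\sum_vL(v)\delta_{S(v)}$ is dominated by $\rho$. Define
$$f'(x)=-\gamma+\int\boldsymbol\rho(dy)\,\big(s(x+y+1)-s(x+y)\big).$$
The integral is bounded by $K\operatorname{TV}(s)$. It tends to zero as $x\to\infty$, because $\rho([y,y+1])\to0$ as $y\to-\infty$.

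Decompose $\boldsymbol\rho$ at the first generation and use $\mathbb EZ_1\gamma=\gamma$. This shows that the two sides of the first equation in (19) have the same derivative. Their difference is therefore a constant vector.

Since $P_0T_j=|T_j|P_0$, letting $x\to\infty$ shows that the projection of this vector onto $E_0$ is $\mu\gamma-P_0\mathbb EC=0$. Since $I-\mathbb EZ_1$ is a bijection of $E_0^\perp$, a unique choice of $f(0)\in E_0^\perp$ makes the constant zero. The construction also gives $\|\mathcal Rs-\mathcal R\tilde s\|\le K\operatorname{TV}(s-\tilde s)$.

**Step 2: the centering.** For $x_0\ge0$ define
$$D_h(x)=C+\sum_jT_jh(x+\xi_j),\qquad s_h(x)=\mathbb EC-\mathbb E[D_h(x);\,x_0\le x<J].$$
For $x\ge0$ we have $|D_h(x)|\le(1+\|h\|)(\Theta+xW_1)$. Also $\operatorname{Lip}(D_h)\le\|h\|W_1$ and $\Theta+JW_1\le e^J$. So $s_h$ is admissible in Step 1, and
$$\operatorname{TV}(s_h-s_{\tilde h})\le3\|h-\tilde h\|\,\mathbb E[e^J;J>x_0].$$
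For large $x_0$, the map $h\mapsto\mathcal Rs_h$ is therefore a contraction. Let $h$ be its fixed point. By (19), for $x\ge x_0$,
$$r(x):=\mathbb E[D_h(x);J\le x]-h(x)=s_h(x)-\bar s_h(x).$$
Hence $\sum_{k\ge0}\sup_{[x_0+k,\,x_0+k+1]}|r|\le2\operatorname{TV}(s_h)<\infty$.

**Step 3: convergence.** Let $D_h^v$ be $D_h$ formed from the mark at $v$. Then
$$A_n+\sum_{v\in\mathbb T_n}L(v)h(S(v))=h(0)+\sum_{k<n}\sum_{v\in\mathbb T_k}L(v)\big(D_h^v(S(v))-h(S(v))\big).$$
On the right, discard the terms with $S(v)<x_0$, and replace $D_h^v(S(v))$ by $D_h^v(S(v))\mathbf 1_{\{J(v)\le S(v)\}}$. This changes only finitely many terms.

The modified terms have conditional means $L(v)r(S(v))$. These are a.s. absolutely summable, because $\int_{[x_0,\infty)}|r|\,d\rho<\infty$. After subtracting them, we are left with a martingale that is bounded in $L^2$ by (17). So the left side converges a.s. to an endogenous $R$.

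We have $h'(x)\to-\gamma$, $L(v)\gamma=|L(v)|\gamma$ and $W_n\to W$. Hence a.s., for all $y\in\mathbb R$ simultaneously,
$$A_n+\sum_{v\in\mathbb T_n}L(v)h(y+S(v))\to R-y\gamma W.$$
Decomposing at the root gives $R=C+\sum_jT_j\big([R]_j-\xi_j\gamma[W]_j\big)$, which is (2). ∎

## 6. Proof of Theorem 3

Define
$$n_0=2,\qquad n_1=9,\qquad n_k=\big\lceil\exp\big(n_{k-1}(\log n_{k-1})^3\big)\big\rceil\quad(k\ge2).$$
Put $p_0=1$ and $p_{k+1}=(\log n_k)/n_k$, so that $p_k$ decreases strictly to $0$. Let $\mathbb P(N=n_k)=p_k-p_{k+1}$. Then $\log N$ is non-lattice, and for $0<\delta<1$,
$$\mathbb E(\log N)^{1-\delta}\le K\sum_k(\log n_k)^4n_k^{-\delta}<\infty.$$

Fix $\beta=2/\alpha>1$. We construct an endogenous $V\in(0,\infty)$ with
$$V=N^{-\beta}\sum_{j\le N}[V]_j.\tag{20}$$

Let $\lambda(v)$ be the product of $N(u)^{-\beta}$ over the strict ancestors $u$ of $v$. Let $\Gamma_k$ be the set of $v$ with $N(v)\ge n_k$ and $N(u)<n_k$ for all strict ancestors $u$. Put
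$$B_k=\sum_{v\in\Gamma_k}\lambda(v),\qquad b_k=\mathbb EB_k.$$
The set $\Gamma_k$ is a.s. a nonempty antichain, so $0<B_k\le1$. Considering the root alone gives $b_k\ge p_k$. Define
$$c_0=1,\qquad c_{k+1}=c_kn_k^{\beta-1}/b_{k+1},\qquad V_k=c_kB_k.$$
For $k\ge1$ we have $1\le c_k\le c_{k+1}\le c_kn_k^\beta$. Hence $\log c_k\le K\log n_{k-1}$.

Decomposing $B_{k+1}$ at $\Gamma_k$ gives
$$V_{k+1}=c_k\sum_{v\in\Gamma_k}\lambda(v)\zeta_v+\Delta_k,$$
where
$$\zeta_v=\frac{\mathbf 1_{\{N(v)=n_k\}}}{n_kb_{k+1}}\sum_{j\le n_k}[B_{k+1}]_{vj},\qquad
\Delta_k=c_{k+1}\sum_{v\in\Gamma_k}\lambda(v)\mathbf 1_{\{N(v)>n_k\}}.$$

**The main term.** Write it as $(1+\varepsilon_k)V_k$, so that $\varepsilon_k$ is a weighted average of the $\zeta_v-1$. Given $\Gamma_k$ and its weights, each subtree rooted in $\Gamma_k$ is a copy of the tree conditioned on $N\ge n_k$. Also $\operatorname{Var}(B_{k+1}/b_{k+1})\le1/b_{k+1}$. Therefore
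$$\mathbb E|\varepsilon_k|\le\frac{p_{k+1}}{p_k}+(n_kb_{k+1})^{-1/2}\le\frac{p_{k+1}}{p_k}+(\log n_k)^{-1/2}.$$
This is summable, so $\sum_k|\varepsilon_k|<\infty$ a.s.

**The remainder.** For $k\ge2$, put $\eta=1/(2n_{k-1})$ and $s=(1-\eta)/\beta<1$. Then
$$\mathbb E[N^{1-\beta s};N<n_k]\le(1-p_k)\,n_{k-1}^\eta=(1-p_k)e^{p_k/2}\le e^{-p_k/2}.$$
Use subadditivity of $x\mapsto x^s$ and sum over generations:
$$\mathbb E\Delta_k^s\le\frac{c_{k+1}^s\,p_{k+1}}{1-e^{-p_k/2}}\le\frac{4c_k\log n_k}{p_k}\,n_k^{-\eta}\le\exp\Big(K\log n_{k-1}-\tfrac12(\log n_{k-1})^3\Big).$$
So $\mathbb P(\Delta_k>2^{-k})\le2^k\,\mathbb E\Delta_k^s$ is summable, and $\sum_k\Delta_k<\infty$ a.s.

We have $V_{k+1}=(1+\varepsilon_k)V_k+\Delta_k$ with $V_k>0$ and $\Delta_k\ge0$. The two estimates show that $V_k\to V\in(0,\infty)$ a.s. On $\{N<n_k\}$ we have $V_k=N^{-\beta}\sum_j[V_k]_j$. Letting $k\to\infty$ proves (20).

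By (20), the random Gaussian law $\mathcal N(0,V)$ satisfies (9) for equation (4). So $\chi(t)=\mathbb Ee^{-Vt^2/2}$ is the characteristic function of a symmetric solution.

Suppose that $\chi(t)=e^{-c|t|^\alpha}$. Since $W_n\equiv1$,
$$\mathbb E[e^{-V/2}\mid\mathcal F_{\mathbb T_n}]=\prod_{v\in\mathbb T_n}\chi(L(v))=e^{-c}\qquad\text{for all }n.$$
Then $V$ is a positive constant. This contradicts (20), because $N^{1-\beta}<1$. ∎

**Remark.** The same last step shows that $V$ is a nonnegative, non-stable solution of (20), an equation of index $1/\beta<1$. The proof of the uniqueness statement [I, Proposition 3(c)] was known to contain an error for index less than one [ABM, §3]. This example shows that the statement itself is false in that generality.

## References

- [AB] D. Aldous, A. Bandyopadhyay. A survey of max-type recursive distributional equations. *Ann. Appl. Probab.* 15 (2005).
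- [ABM] G. Alsmeyer, J. D. Biggins, M. Meiners. The functional equation of the smoothing transform. *Ann. Probab.* 40 (2012).
- [AMa] G. Alsmeyer, B. Mallein. A simple method to find all solutions to the functional equation of the smoothing transform. arXiv:1907.04111.
- [AM12] G. Alsmeyer, M. Meiners. Fixed points of inhomogeneous smoothing transforms. *J. Difference Equ. Appl.* 18 (2012).
- [AM13] G. Alsmeyer, M. Meiners. Fixed points of the smoothing transform: two-sided solutions. *Probab. Theory Related Fields* 155 (2013).
- [Au] D. G. Austin. A sample function property of martingales. *Ann. Math. Statist.* 37 (1966).
- [B] J. D. Biggins. Lindley-type equations in the branching random walk. *Stochastic Process. Appl.* 75 (1998).
- [BK97] J. D. Biggins, A. E. Kyprianou. Seneta–Heyde norming in the branching random walk. *Ann. Probab.* 25 (1997).
- [BK05] J. D. Biggins, A. E. Kyprianou. Fixed points of the smoothing transform: the boundary case. *Electron. J. Probab.* 10 (2005).
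- [C] A. Caliebe. Symmetric fixed points of a smoothing transformation. *Adv. Appl. Probab.* 35 (2003).
- [I] A. Iksanov. Elementary fixed points of the BRW smoothing transforms with infinite number of summands. *Stochastic Process. Appl.* 114 (2004).
- [IM] A. Iksanov, M. Meiners. Fixed points of multivariate smoothing transforms with scalar weights. arXiv:1402.4147.
- [K] O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.
- [L] R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In *Classical and Modern Branching Processes*, Springer, 1997.
- [MM] M. Meiners, S. Mentemeier. Solutions to complex smoothing equations. *Probab. Theory Related Fields* 168 (2017); arXiv:1507.08043.
- [R] U. Rösler. A limit theorem for "Quicksort". *RAIRO Inform. Théor. Appl.* 25 (1991).
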